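\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rat}{\mathit{Rat}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{ELEMENTARY AMENABLE GROUPS WITH BOOLEAN ALGEBRA OF RATIONAL SETS ARE VIRTUALLY ABELIAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated elementary amenable group is virtually abelian if and only if its rational subsets form a boolean algebra. For soluble groups this was conjectured by Roman'kov. For soluble groups, and for all elementary amenable groups satisfying a law, closure under intersection alone is enough.
\end{abstract}

\section{Introduction}

We study finitely generated groups $G$ for which the class $\Rat(G)$ of rational subsets is a boolean algebra. Free groups \cite{Ben} and virtually abelian groups \cite{ES,B1} have this property, and it is preserved by free products \cite{B2}. Bazhenova \cite{B1} showed that a nilpotent group with this property is virtually abelian. Roman'kov \cite{Rom}, reporting on joint work with her, proved the same for polycyclic groups, metabelian groups and soluble groups of type FP$_\infty$. He conjectured that it holds for all finitely generated soluble groups. As far as we know, \cite{Rom} is the strongest result so far. For the soluble Baumslag--Solitar groups see also \cite{CCZ}.

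We prove the conjecture and strengthen it in two directions. First, it holds for all finitely generated elementary amenable groups (Theorem~\ref{th:ea}). Second, complements are not needed in the soluble case. A finitely generated elementary amenable group whose rational sets are closed under intersection is virtually abelian if it satisfies a law, or if it has no infinite locally finite subgroup (Theorem~\ref{th:law}).

The closure properties do not evidently pass to quotients by infinitely generated subgroups, so we work with subgroups only. Section~\ref{se:cyc} reduces the problem to (locally finite)-by-$\Z$ groups. Section~\ref{se:law} shows that in such a group closure under intersection forbids relations between large powers, and hence forbids laws. Section~\ref{se:ea} shows that the complement of the identity cannot then be rational.

Some of the ideas come from elsewhere. The intersections used in Lemmas~\ref{le:cent} and~\ref{le:asc} appear in \cite{Rom}. The tree of Section~\ref{se:cyc} is the Bass--Serre tree of an ascending HNN extension, used in the manner of Bieri, Neumann and Strebel \cite{BNS}. Proposition~\ref{pr:big} is an analogue of Baumslag's lemma on big powers in free groups \cite{Bau}. Bodart \cite{Bod} studied rational sets in torsion-by-$\Z$ groups for a different purpose.

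We leave two questions open. We do not know whether closure under intersection suffices for every elementary amenable group. It does not suffice for arbitrary groups with a law, because in a Tarski monster of prime exponent \cite{Ol} every rational set is finite or is the whole group. We also do not know whether Theorem~\ref{th:ea} extends to all groups without nonabelian free subgroups.

\section{Preliminaries}

The class $\Rat(G)$ is the least class of subsets of $G$ that contains the finite sets and is closed under $A\cup B$, $AB$ and $A^*$, where $A^*$ is the submonoid generated by $A$. Its members are the sets accepted by finite automata with edge labels in $G$; see \cite{Gil}. We always assume that every vertex of an automaton lies on an accepting path. If $A$ is rational, so is $A^{-1}$. We write $g^*=\{g^n: n\ge0\}$ and $g^+=gg^*$.

\begin{lemma}[see \cite{Gil,B1,ES}]\label{le:std}
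\ 
\begin{enumerate}
\item A subset of a subgroup $H\le G$ is rational in $G$ if and only if it is rational in $H$.
\item A rational set generates a finitely generated subgroup.
\item The rational subsets of $\Z$ are the finite unions of sets $\{i+jk:k\ge0\}$ with $i,j\in\Z$.
\item If $G$ is finitely generated and virtually abelian, then $\Rat(G)$ is a boolean algebra.
\end{enumerate}
\end{lemma}

We say that $G$ has property (I) if $A\cap B$ is rational for all $A,B\in\Rat(G)$, and property (B) if $A\setminus B$ is rational for all $A,B\in \Rat(G)$. Both properties pass to subgroups, and (B) implies (I). For finitely generated $G$, property (B) says that $\Rat(G)$ is a boolean algebra.

Property (I) has the following consequence, which we call \emph{periodicity}. If $A$ is rational, $g\in G$ and $t$ has infinite order, then there is $e\ge1$ such that, for $n\ge e$, the truth of $t^ng\in A$ depends only on $n$ modulo $e$.

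\begin{lemma}\label{le:prod}
Every rational set is a finite union of sets $M_1\cdots M_rv$, where $r\ge0$, $v\in G$ and the $M_i$ are infinite rational submonoids. The same holds with $v$ on the left.
\end{lemma}

\begin{proof}
Such unions include all finite sets and all rational submonoids. They are closed under products because $vM=(vMv^{-1})v$.
\end{proof}

\begin{lemma}\label{le:red}
Let $\mathcal C$ be a class of groups closed under subgroups. Suppose that every finitely generated group in $\mathcal C$ that maps onto $\Z$ with locally virtually abelian kernel is virtually abelian. Then every elementary amenable group in $\mathcal C$ is locally virtually abelian.
\end{lemma}

\begin{proof}
Call a group $Q$ good if every $G\in\mathcal C$ that maps onto $Q$ with locally virtually abelian kernel is locally virtually abelian. Finite groups are good, and $\Z$ is good by hypothesis. Extensions and directed unions of good groups are good, so abelian groups are good. By Chou \cite[Proposition 2.2]{Chou}, every elementary amenable group is obtained from finite and abelian groups by extensions and directed unions. Hence it is good. Now take the kernel to be trivial.
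\end{proof}

\section{Cyclic extensions of locally virtually abelian groups}\label{se:cyc}

Throughout this section $G$ is a finitely generated group with property (I), and $\varphi:G\to\Z$ is an epimorphism whose kernel $N$ is locally virtually abelian. We shall prove the following.

\begin{theorem}\label{th:cyc}
Either $G$ is virtually abelian or $N$ is locally finite.
\end{theorem}

An element $g$ is \emph{positive}, \emph{negative} or \emph{vertical} if $\varphi(g)>0$, $\varphi(g)<0$ or $\varphi(g)\ne0$, respectively. A set is \emph{rising} if it is rational and $\varphi$ is bounded below on it. An automaton for a rising set has no closed path with negative label, so the labels of all its paths again form a rising set. Every infinite rational submonoid contains an element of infinite order, since otherwise it would be a finitely generated torsion subgroup of $N$.

Elements $a,b$ are \emph{independent} if no nonzero power of $a$ commutes with a nonzero power of $b$. In that case the map $(m,n)\mapsto a^mb^n$ is injective. An independent pair $(a,b)$ \emph{splits} if it has the following property:

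\begin{quote}
whenever a rational set $R$ contains elements $a^mb^n$ with arbitrarily large $m>0$, there is a fixed $n$ such that $a^mb^n\in R$ for infinitely many $m>0$.
\end{quote}

By (I) and Lemma~\ref{le:prod}, it suffices to check this for $R=M_1\cdots M_rv\subseteq a^*\gp b$.

\begin{lemma}\label{le:hor}
If $a$ is vertical, $b\in N$, and $a,b$ are independent, then $(a,b)$ splits.
\end{lemma}

\begin{proof}
Take $R$ as above and write $v=a^ib^j$. Since $\varphi(R)$ is unbounded, some $M_l$ contains a vertical element $q$. Put $p=a^{-i}qa^i$. Then $a^ip^kb^j=q^kv\in R$ for all $k\ge0$. So $p=a^mb^n$ with $m\neq0$, and $p^k\in a^{km}\gp b$. If $n=0$, then $a^{i+km}b^j\in R$ for all $k\geq 0$, and we are done.

Suppose $n\ne0$. From $p^{k+1}=p\,p^k$ we get $a^{-km}b^na^{km}\in\gp b$ for all $k\ge0$. Hence $a^{-km}b^na^{km}=b^{\lambda^kn}$ for some rational number $\lambda\ne0$. These elements form the rational set $(a^{-m})^*b^n(a^m)^*\cap\gp b$, so $\lambda=\pm1$ by Lemma~\ref{le:std}(3). Then $a^{2m}$ commutes with $b^n$, a contradiction.
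\end{proof}

\begin{lemma}\label{le:cent}
If $(a,b)$ splits, then no element of infinite order commutes with both $a$ and $b$.
\end{lemma}

\begin{proof}
Suppose that $z$ is such an element. If $a^ib^jz^k=1$, then $a^i$ commutes with $b$, so $i=0$. Likewise $j=0$, and then $k=0$. Thus $(i,j,k)\mapsto a^ib^jz^k$ is injective, and
\[
\bigl((az)^*b^*\cap a^*(bz)^*\bigr)\gp z\cap a^*b^*=\{a^nb^n:n\ge0\}.
\]
This set is rational, which contradicts splitting.
\end{proof}

\begin{lemma}\label{le:asc}
Let $B\le N$ be finitely generated, let $t$ be vertical, and suppose $t^{-1}Bt\le B$. Then $\gp{B,t}$ is virtually abelian.
\end{lemma}

\begin{proof}
For suitable $l$, the group $A=\gp{x^l:x\in B}$ is free abelian and has finite index in $B$. Also $t^{-1}At\le A$. Suppose some $x\in A$ commutes with no nonzero power of $t$. Since roots in $A$ are unique, $t$ and $x$ are independent. By Lemmas~\ref{le:hor} and~\ref{le:cent}, applied to the pairs $(t^k,x)$, every nontrivial element of $A$ is independent of $t$.

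The elements $t^{-n}xt^n$, $n\ge0$, are distinct and form the rational set $(t^{-1})^*xt^*\cap A$. By Lemma~\ref{le:prod} this set contains $z^*y$ for some $y,z\in A$ with $z\ne1$. So $xt^*y^{-1}$ contains elements $t^nz^k$ with $n$ arbitrarily large. As $(t,z)$ splits, it contains infinitely many of them with the same $k$. Then $t^{-n}xt^n=z^ky$ for infinitely many $n$, a contradiction.

Therefore some $t^j$ with $j>0$ centralizes $A$. It follows that $t^{-1}At=A$ and, by comparing indices, that $t^{-1}Bt=B$. So $\gp{A,t^j}$ is an abelian subgroup of finite index in $\gp{B,t}$.
\end{proof}

We now attach a tree to each finitely generated subgroup $K\not\le N$. Write $K=\gp{s,X}$, where $X\subseteq N$ is finite and $s$ is positive, and put $U=\gp{s^jXs^{-j}:j\ge0}$. The vertices are the cosets $gU$ with $g\in K$, and we write $o=U$. The \emph{height} of $gU$ is $\varphi(g)$, and its \emph{parent} is $gs^{-1}U$. We count each vertex among its own ancestors. Since $\bigcup_j s^{-j}Us^j=K\cap N$, any two vertices have a common ancestor. So we have a tree, on whose vertices $K$ acts transitively, preserving the parent map.

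An element of $K\cap N$ fixes all sufficiently low ancestors of $o$. A vertical element leaves a unique line invariant, its \emph{axis}, and its nonzero powers have the same axis. An axis is closed under taking ancestors and contains all sufficiently low ancestors of $o$. Two axes with arbitrarily high common vertices coincide.

\begin{lemma}\label{le:tree}
\ 
\begin{enumerate}
\item If $K$ leaves an axis invariant, then $K$ is virtually abelian.
\item If $D\subseteq K$ is rising, then the vertices of $Do$ have a common ancestor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By transitivity the tree is a line, so $s^{-1}Xs\subseteq U$. Hence $s^{-1}Xs\subseteq B=\gp{s^jXs^{-j}:0\le j\le l}$ for some $l$. Then $s^{-1}Bs\le B$, and Lemma~\ref{le:asc} applies.

(2) Take an automaton over $K$ that accepts $D$. The initial segments of an accepting path carry $o$ along a sequence of vertices. Their heights are uniformly bounded below, and consecutive ones are at uniformly bounded distance. So a sufficiently low ancestor of $o$ is an ancestor of all of them.
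\end{proof}

\begin{lemma}\label{le:ver}
If $a,b$ are vertical and independent, then $(a,b)$ splits.
\end{lemma}

\begin{proof}
We first show that if $p$ has infinite order and $p^k=a^{m_k}b^{n_k}$ for all $k\ge0$, then $p$ has a nonzero power in $\gp a$ or in $\gp b$. Suppose not. Then $k\mapsto m_k$ and $k\mapsto n_k$ are injective, so $|m_k|,|n_k|\to\infty$ and $m_1,n_1\ne0$. If $p\in N$, we replace $\varphi$ by $-\varphi$ if necessary, so that $a^{m_k}$ is negative for infinitely many $k$.

Consider the tree of $K=\gp{a,b}$. By Lemma~\ref{le:tree}(1), $a$ and $b$ have different axes. If $p$ is vertical, its axis differs from both, because $p=a^{m_1}b^{n_1}$. Order the three elements $1,a^{m_k},p^k$ by their values under $\varphi$, and pass to a subsequence. The quotients of these elements then give relations
\[
x^iy^j=z^l,\qquad i,j,l\to+\infty .
\]
Here $x,y,z$ are $a^{\pm1},b^{\pm1},p^{\pm1}$ in some order, $x$ and $z$ are positive, and $\varphi(y)\ge0$. Let $o'$ be a very low ancestor of $o$. Then $o'$ is an ancestor of $y^jo'$, so $x^io'$ is an ancestor of $z^lo'$. Hence $x^io'$ lies on the axes of both $x$ and $z$. These axes therefore coincide, a contradiction.

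Now let $R=M_1\cdots M_rv\subseteq a^*\gp b$ have unbounded exponents of $a$, and let $q\in M_1$ have infinite order. For each $a^ib^j\in R$ we have $q^*a^ib^j\subseteq R$, so the first part applies to $p=a^{-i}qa^i$. If some such $p$ has a nonzero power in $\gp a$, then $R$ contains infinitely many elements of $a^*b^j$, as required. Otherwise there are $i\ne i'$ and $k>0$ such that $a^{-i}q^ka^i$ and $a^{-i'}q^ka^{i'}$ are both powers of $b$. Applying $\varphi$ shows that they are the same power. So $a^{i-i'}$ commutes with a nonzero power of $b$, a contradiction.
\end{proof}

We shall use splitting in the following form. Fix $u_1,\dots,u_r\in G$, a rational set $P$ and an integer $L\geq 1$, and consider the condition
\[
u_1^{n_1}\cdots u_r^{n_r}\in P,\qquad n_1,\dots,n_r\ge L .
\]
A \emph{family} is an infinite sequence of solutions in which each variable is either constant or tends to infinity. In the second case the variable \emph{moves}. Every sequence of solutions has a subsequence that is a family. A family is \emph{minimal for} $n_i$ if $n_i$ moves and, subject to this, the number of moving variables is as small as possible.

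\begin{lemma}\label{le:min}
Take a family that is minimal for $n_i$, where $u_i$ is vertical. Let $n_j$ be the nearest moving variable to the right of $n_i$, and let $p$ be the constant product of the factors between them. Then $u_i$ and $pu_jp^{-1}$ are not independent. The mirror statement holds on the left. If $P=\{1\}$, the word may be read cyclically.
\end{lemma}

\begin{proof}
Put $b=pu_jp^{-1}$. Keep the constant variables at their values, and let the others range over all integers $\ge L$. Let $P_1$ and $P_2$ be the sets of possible values of the product before $u_i^{n_i}$ and the product after $u_j^{n_j}$. The elements $u_i^{n_i}b^{n_j}$ that occur in solutions form the rational set
\[
u_i^Lu_i^*\,b^Lb^*\cap P_1^{-1}PP_2^{-1}p^{-1}.
\]
If $u_i$ and $b$ were independent, Lemma~\ref{le:hor} or~\ref{le:ver} would give solutions with $n_j$ constant and $n_i\to\infty$. This contradicts minimality. For the mirror statement, take inverses.
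\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cyc}]
We begin with an observation.

\medskip\noindent
$(*)$ \emph{If $t$ is vertical, $y\in N$, and $t$ and $y^{-1}ty$ are not independent, then $\gp{t^{-n}yt^n:n\in\Z}$ is finitely generated.}
\medskip

Indeed, let $t^j$ commute with $y^{-1}t^jy$, where $j>0$, and put $z=t^{-j}y^{-1}t^jy$. Then $t^{-jn}yt^{jn}=yz^{-n}$ for all $n$. So the group is generated by the conjugates of $y$ and $z$ by $1,t,\dots,t^{j-1}$.

Suppose $N$ is not locally finite. Then it contains an element $x$ of infinite order. Assume that some vertical $t$ is independent of $x$. By $(*)$ and Lemma~\ref{le:asc}, $t$ is also independent of $x^ktx^{-k}$ for every $k\ne0$.

For each $n$ the group $\gp{x,t^{-n}xt^n}$ is virtually abelian. So the equation
\[
t^{-n_1}x^{k_1}t^{n_2}x^{k_2}t^{-n_3}x^{-k_3}t^{n_4}x^{-k_4}=1
\]
has a solution in positive integers with $n_1=n_2=n_3=n_4=n$. Among the families in which some $n_i$ moves, take one with the fewest moving variables. Since $n_1+n_3=n_2+n_4$, two cyclically consecutive variables $n_i,n_{i+1}$ move. The nearest moving variable to the right of $n_i$ is then $k_i$ or $n_{i+1}$. Both cases contradict Lemma~\ref{le:min}.

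Thus every vertical element has a nonzero power that commutes with a nonzero power of $x$. By Lemmas~\ref{le:cent} and~\ref{le:ver}, applied to suitable powers, no two vertical elements are independent. Write $G=\gp{s,X}$ with $X\subseteq N$ finite. By $(*)$, the group $N=\gp{s^{-n}Xs^n:n\in\Z}$ is finitely generated. By Lemma~\ref{le:asc}, $G$ is virtually abelian.
\end{proof}

\section{Soluble groups and groups satisfying a law}\label{se:law}

The next theorem contains Roman'kov's conjecture.

\begin{theorem}\label{th:law}
Let $G$ be a finitely generated elementary amenable group such that $\Rat(G)$ is closed under intersection. If $G$ satisfies a law, or has no infinite locally finite subgroup, then $G$ is virtually abelian. In particular, every finitely generated soluble group whose rational sets are closed under intersection is virtually abelian.
\end{theorem}

For the lemmas we keep the setting of Section~\ref{se:cyc} and assume that $N$ is locally finite. For vertical $a,b$ write $a\sim b$ if $\gp a\cap\gp b\ne1$. This is an equivalence relation. As $N$ is a torsion group, $a\not\sim b$ holds exactly when $a$ and $b$ are independent. Put
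\[
E(a)=\{g\in G: gag^{-1}\sim a\}.
\]
Applying $\varphi$ shows that this subgroup consists of the elements that commute with some nonzero power of $a$. We record three facts.

\begin{itemize}
\item[(E1)] A vertical element $b$ lies in $E(a)$ if and only if $b\sim a$.
\item[(E2)] If $a\in H\le E(a)$ and $H$ is finitely generated, then $\gp a$ has finite index in $H$. Indeed, some $a^j$ with $j>0$ is central in $H$, and $H/\gp{a^j}$ is finitely generated and virtually locally finite. Consequently, if $G$ is not virtually cyclic, there are elements $a\not\sim b$ of opposite signs: take $b=ga^{-1}g^{-1}$ with $g\notin E(a)$.
\item[(E3)] The group generated by an infinite rational submonoid $M$ is generated by the vertical elements of $M$. Indeed, $M$ contains a vertical element $q$, and $x=(xq)q^{-1}$ for $x\in M\cap N$.
\end{itemize}

A \emph{chain} is a finite sequence of vertical elements in which consecutive terms are inequivalent.

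\begin{proposition}\label{pr:big}
Let $u_0,\dots,u_{m+1}$ be a chain, $m\ge0$. There is $L$ such that $u_0\not\sim wu_{m+1}w^{-1}$ whenever $w=u_1^{n_1}\cdots u_m^{n_m}$ and all $n_i\ge L$.
\end{proposition}

\begin{proof}
Call a chain \emph{bad} if the statement fails for it. No chain with $m=0$ is bad. If $m=1$, two values of $n_1$ that give an equivalence would put a nonzero power of $u_1$ in $E(u_2)$, contrary to (E1). Suppose bad chains exist, and let $m\ge2$ be the least value for which they do. We claim that every bad chain $u_0,\dots,u_{m+1}$ has the following two properties.
\begin{itemize}
\item[(a)] The elements $u_1$ and $u_m$ have the same sign.
\item[(b)] For $\varepsilon=\pm1$, the chain $u_1,\dots,u_m,u_{m+1}^{\varepsilon},u_m^{-1}$ is bad.
\end{itemize}
Applying (a) to the chains in (b) shows that $u_2$ has the same sign as both $u_{m+1}$ and $u_{m+1}^{-1}$. This is absurd, so it remains to prove the claim.

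Fix $\varepsilon$, and choose $\delta=\pm1$ so that $u_0^\delta$ and $u_{m+1}^\varepsilon$ have opposite signs. If $u_0\sim wu_{m+1}w^{-1}$, then $wu_{m+1}^{\varepsilon l}w^{-1}u_0^{\delta k}=1$ for arbitrarily large $k,l>0$. Put
\[
(v_1,\dots,v_{2m+2})=(u_1,\dots,u_m,u_{m+1}^{\varepsilon},u_m^{-1},\dots,u_1^{-1},u_0^{\delta}).
\]
The equation $v_1^{n_1}\cdots v_{2m+2}^{n_{2m+2}}=1$ then has solutions in which all the $n_i$ are arbitrarily large.

By the choice of $m$, every sufficiently large $L$ satisfies the proposition for all chains of at most $m+1$ cyclically consecutive terms $v_i$. Fix such an $L$, and take a family of solutions with all $n_i\ge L$ that is minimal for $n_1$. Applying $\varphi$ shows that some other variable moves. Let $j$ and $j'$ be the least and the greatest index, other than $1$, of a moving variable. By Lemma~\ref{le:min},
\[
v_1\sim pv_jp^{-1},\qquad p=v_2^{n_2}\cdots v_{j-1}^{n_{j-1}},
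\]
so $j\ge m+2$. The same argument for the chain $v_{j'},\dots,v_{2m+2},v_1$ gives $j'\le m+2$.

Thus only $n_1$ and $n_{m+2}$ move. So $v_1=u_1$ and $v_{m+2}=u_m^{-1}$ have opposite signs, which is (a). Since $L$ can be arbitrarily large, the displayed equivalence gives (b).
\end{proof}

\begin{lemma}\label{le:last}
For every chain $u_1,\dots,u_r$ there is $L$ with the following property. Suppose a rational set $P$ contains elements $u_1^{n_1}\cdots u_r^{n_r}$ with all $n_i\ge L$ and with $n_r$ arbitrarily large. Then, for some $g$, it contains $gu_r^n$ for infinitely many $n>0$. In particular, $P$ is infinite.
\end{lemma}

\begin{proof}
Choose $L$ to satisfy Proposition~\ref{pr:big} for all the chains $u_j,\dots,u_r$ with $j<r$. Take a family that is minimal for $n_r$. By Lemma~\ref{le:min}, no other variable moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
Apply Lemma~\ref{le:red} to the class of groups with (I) that satisfy a law or have no infinite locally finite subgroup. By Theorem~\ref{th:cyc}, it suffices to treat a finitely generated group $G$ in this class with an epimorphism $\varphi:G\to\Z$ whose kernel $N$ is infinite and locally finite. Such a group must satisfy a law. Hence it satisfies a law $w(x,y)=1$, where $w$ is a nonempty reduced word in two letters.

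By (E2) there are vertical elements $a\not\sim b$. The syllables of $w$, evaluated at $(a,b)$, form a chain, and $w(a^n,b^n)=1$ for all $n$. This contradicts Lemma~\ref{le:last} with $P=\{1\}$.
\end{proof}

Combined with the Tits alternative \cite{Tits}, the theorem shows that a finitely generated linear group with property (I) is virtually abelian or contains a nonabelian free subgroup.

\section{Elementary amenable groups}\label{se:ea}

We now remove the extra hypotheses of Theorem~\ref{th:law}, using complements.

\begin{theorem}\label{th:ea}
Let $G$ be a finitely generated elementary amenable group. Then $\Rat(G)$ is a boolean algebra if and only if $G$ is virtually abelian.
\end{theorem}

One direction is Lemma~\ref{le:std}(4). For the other, Lemma~\ref{le:red} and Theorem~\ref{th:cyc} leave one case to exclude. So for the rest of the paper $G$ is finitely generated and has property (B), and $\varphi:G\to\Z$ is an epimorphism with infinite locally finite kernel $N$. We shall derive a contradiction. Note that if $W$ and $A$ are rational, then so is
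\begin{equation}\label{eq:res}
\{x: Wx\subseteq A\}=G\setminus W^{-1}(G\setminus A).
\end{equation}

Sequences will be indexed by infinite sets of positive integers $\nu$, and a subsequence keeps its indices. A sequence is \emph{rising} if it lies in a rising set. A \emph{long word} is a sequence
\[
z_\nu=c\,u_1^{k_1}\cdots u_r^{k_r},\qquad r\ge1,
\]
where $c\in G$ and the chain $u_1,\dots,u_r$ are fixed, and each $k_i=k_i(\nu)$ tends to $+\infty$. It \emph{ends in} $u_r$, and its \emph{last factor} is $u_r^{k_r}$. We shall need the following remark.

\begin{itemize}
\item[(M)] If $r\ge2$, $t$ is vertical and the $n_\nu$ are arbitrary integers, then a subsequence of $t^{n_\nu}z_\nu$ is a long word with the same last factor as $z_\nu$.
\end{itemize}

To see this, we may assume that $n_\nu$ is constant or tends to $\pm\infty$. Put $u_0=c^{-1}tc$. The claim is clear if $n_\nu$ is constant or if $u_0\not\sim u_1$. If $u_0\sim u_1$, then by (E2) we have $u_0^{n_\nu}u_1^{k_1}=fu_1^k$ on a subsequence, where $f$ is fixed and $k$ is constant or tends to $\pm\infty$. The claim follows in this case too.

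\begin{lemma}\label{le:neg}
Let $D$ be rising and let $t$ be negative.
\begin{enumerate}
\item If $R\subseteq t^*D$ is rational but not rising, then for some $g$ it contains $t^kg$ for infinitely many $k>0$.
\item Let $z_\nu$ be a long word ending in $t$, with last factor $t^{k_\nu}$. If $y_\nu\in D$ and $z_\nu y_\nu\in D$ for all $\nu$, then the sequence $t^{k_\nu}y_\nu$ is rising.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{le:prod}, $R\supseteq q^*g$ for some negative $q$ and some $g$. For each $k\geq 0$ there is $n$ with $q^{-k}t^n\in gD^{-1}$. If $q\not\sim t$, then by Lemma~\ref{le:ver} one value of $n$ serves for infinitely many $k$. This is impossible, because $\varphi$ is bounded above on $gD^{-1}$. So $q^i=t^j$ for some $i,j>0$.

(2) Write $z_\nu=cu_1^{k_1}\cdots u_{r-1}^{k_{r-1}}t^{k_\nu}$, and take $L$ from Lemma~\ref{le:last}. Let $Z$ be the set of all $cu_1^{n_1}\cdots u_{r-1}^{n_{r-1}}$ with $n_i\ge L$. The rational set $t^*D\cap Z^{-1}D$ contains $t^{k_\nu}y_\nu$ for almost all $\nu$. If it is not rising, then by (1) we have $t^kg\in Z^{-1}D$ for some $g$ and infinitely many $k>0$. By Lemma~\ref{le:last}, the rising set $c^{-1}Dg^{-1}$ then contains $g't^k$ for some $g'$ and infinitely many $k>0$. This is impossible.
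\end{proof}

The next lemma says that a rising path which ends in $t^nD$ must follow the powers of $t$.

\begin{lemma}\label{le:thin}
Let $D$ be rising and let $t$ be positive. There are a finite set $F$ and a constant $c$ with the following property. If $g\in D$, $n\ge0$, $gD\cap t^nD\ne\emptyset$ and $\varphi(g)<n\varphi(t)-c$, then $g\in\gp tF$.
\end{lemma}

\begin{proof}
Choose $j\ge0$ so that $\varphi\ge0$ on $t^jD\cup Dt^j$, and take an automaton for this set. For a vertex $p$, let $\pi(p)$ be the least value of $\varphi$ on the labels of paths from the initial vertex to $p$. Then $\pi$ is zero at the initial vertex and nonnegative at the terminal vertices. Choose $s$ with $\varphi(s)=1$. Let $\Sigma$ consist of $s$, $t$ and the elements $s^{\pi(p)}xs^{-\pi(p')}$, one for each edge from $p$ to $p'$ with label $x$. Then $\Sigma$ is finite, $\varphi\geq 0$ on $\Sigma$, and $C=\Sigma^*$ contains $t^jD\cup Dt^j$. Replacing $g$ by $t^jg$ and $n$ by $n+j$, we may assume that $D=C$.

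Put $V=CC^{-1}$. Then $tV\subseteq V$, and $gC$ meets $t^nC$ exactly when $g\in t^nV$. Define the rational sets
\[
\Omega=C\cap\bigcap_{n\ge0}t^nV=C\setminus t^*(G\setminus V),\qquad
D_0=(t^{-1})^*C\cap(V\setminus tV).
\]
The set $D_0$ meets each coset $\gp tg$ at most once, so it is rising by Lemma~\ref{le:neg}(1). If $g\in C\cap t^nV$ with $n\ge0$ and $g\notin\Omega$, there is a greatest $n'\ge n$ with $g\in t^{n'}V$. Hence
\begin{equation}\label{eq:out}
(C\cap t^nV)\setminus\Omega\ \subseteq\ t^nt^*D_0 .
\end{equation}
On this set $\varphi\ge n\varphi(t)-c$, with $c$ independent of $n$. It remains to show that $\Omega\subseteq\gp tF$ for some finite $F$.

Decompose $\Omega$ as in Lemma~\ref{le:prod}. Let $K$ be the group generated by $t$ and all the monoids that occur. It is finitely generated, and $\Omega\cup\Omega\Sigma\subseteq KF_1$ for some finite $F_1$. Let $q$ be a vertical element of one of these monoids. Then $q^*v\subseteq\Omega$ for some $v$, and $q$ is positive. We show that $q$ and $t$ have the same axis in the tree of $K$.

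For each $k\geq0$, some word over $\Sigma$ leads from $q^kv$ to a point of $t^kC$. Follow this word until it ends or first leaves $\Omega$, and call the point reached $p_k$. Then $p_k\in q^kvC\cap KF_1$. Moreover, either $p_k\in t^kC$ or $p_k\in(C\cap t^kV)\setminus\Omega$. By \eqref{eq:out}, in both cases $p_k\in t^kD_1$, where $D_1=C\cup t^*D_0$. Write $p_k=h_kf_k$ with $h_k\in K$ and $f_k\in F_1$. Then
\[
h_k\in q^kD_2\cap t^kD_2,\qquad\text{where } D_2=K\cap(vC\cup D_1)F_1^{-1}.
\]
The set $D_2$ is rising. By Lemma~\ref{le:tree}(2), the vertices of $D_2o$ have a common ancestor $o'$, which we may take on the axes of both $q$ and $t$. Now $q^ko'$ and $t^ko'$ are both ancestors of $h_ko$, so the lower of them lies on both axes. Letting $k\to\infty$, we see that the axes coincide.

By (E3), $K$ leaves the axis of $t$ invariant. By Lemma~\ref{le:tree}(1) it is virtually abelian, so $K\le E(t)$. By (E2), $\gp t$ has finite index in $K$, and the lemma follows.
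\end{proof}

\begin{lemma}\label{le:pos}
Let $t$ be positive, let $(y_\nu)$ be rising, and let $n_\nu\to+\infty$.
\begin{enumerate}
\item Suppose that $A$ is rational and $t^{n_\nu}y_\nu\in A$ for all $\nu$. Then there are $e\ge1$ and infinitely many $\nu$ such that $t^ny_\nu\in A$ whenever $n\ge e$ and $n\equiv n_\nu\pmod e$.
\item If $u$ is negative, $u\not\sim t$ and $k_\nu\to+\infty$, then the sequence $u^{k_\nu}t^{n_\nu}y_\nu$ is not rising.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a rising set that contains the $y_\nu$.

(1) We may replace $A$ by the rising set $A\cap t^*Y$. Take an automaton for $A$, and apply Lemma~\ref{le:thin} to the union $D$ of $Y$ and the set of labels of all paths. For large $\nu$, choose an accepting path for $t^{n_\nu}y_\nu$. Take its last initial segment whose label $g$ satisfies $\varphi(g)<n_\nu\varphi(t)-c$. Then $g\in\gp tF$, and $\varphi(g)-n_\nu\varphi(t)$ is bounded independently of $\nu$. So $g=t^{n_\nu}f$ with $f$ in a fixed finite set.

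On a subsequence, both $f$ and the end vertex $p$ of the segment are constant. Then $f^{-1}y_\nu$ labels a path from $p$ to a terminal vertex. Now apply periodicity to the set of labels of paths from the initial vertex to $p$.

(2) Suppose the sequence is rising, and enlarge $Y$ to contain it. Put $s=u^{-1}$ and $D=s^*(Y\cup\{1\})$. For fixed $j\ge0$ and large $\nu$ we have $t^{n_\nu}y_\nu\in s^jD\cap t^{n_\nu}D$. By Lemma~\ref{le:thin}, $s^j\in\gp tF$ for every $j\geq0$. Two of these powers lie in the same coset $\gp tf$, so $s\sim t$, a contradiction.
\end{proof}

Let $t$ be vertical. A sequence $(y_\nu)$ is \emph{detached from} $t$ if it lies in a rational set $Y$, called a \emph{witness}, with the following property: there is no long word $z_\nu$ ending in $t$, defined along a subsequence, such that $z_\nu y_\nu\in Y$ throughout that subsequence.

\begin{lemma}\label{le:peel}
Let $t_1,\dots,t_m$ be a chain, let $(y_\nu)$ be detached from $t_m$, and let $A$ be rational. If $t_1^{\nu!}\cdots t_m^{\nu!}y_\nu\in A$ for all $\nu$, then there is $e\ge1$ such that
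\[
(t_1^e)^+\cdots(t_m^e)^+y_\nu\subseteq A\quad\text{for infinitely many }\nu .
\]
\end{lemma}

\begin{proof}
Let $Y$ be a witness. First suppose $m=1$, and write $t=t_1$. By detachment there is $J\geq1$ such that, for almost all $\nu$, we have $t^ly_\nu\notin Y$ for every $l\ge J$. Discard the remaining $\nu$ and put $Y_1=Y\setminus t^{-J}(t^{-1})^*Y$. Then $y_\nu\in Y_1$, and $t^ly_\nu\in t^*Y_1$ implies $l>-J$. On a subsequence,
\[
t^{\nu!}y_\nu\in M_1\cdots M_rv\subseteq A\cap t^*Y_1
\]
for a fixed product as in Lemma~\ref{le:prod}. Let $j\ge0$ be maximal with $M_1,\dots,M_j\subseteq E(t)$. Put $R_1=M_1\cdots M_j$ and $R_2=M_{j+1}\cdots M_rv$. By (E2), on a further subsequence there are a fixed $f\in E(t)$ and integers $l_\nu$ with
\[
t^{\nu!-l_\nu}f\in R_1,\qquad f^{-1}t^{l_\nu}y_\nu\in R_2 .
\]
Fix one element $t^kf\in R_1$. Then $t^{k+l_\nu}y_\nu\in R_1R_2\subseteq t^*Y_1$, so $l_\nu$ is bounded below.

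Suppose $l_\nu\to+\infty$ on a subsequence. If $j=r$, then $f^{-1}t^{l_\nu}y_\nu=v\in t^nY$ for a fixed $n$, contrary to detachment. If $j<r$, then by (E3) the monoid $M_{j+1}$ contains a vertical element $q\not\sim t$. The sequence
\[
z_\nu=q^\nu f^{-1}t^{l_\nu}=f^{-1}(fqf^{-1})^\nu t^{l_\nu}
\]
is a long word with two factors, and $z_\nu y_\nu\in R_2\subseteq t^*Y$. By (M), this again contradicts detachment.

So $l_\nu=l$ is constant on a subsequence. By periodicity there is $e$ such that $t^{n-l}f\in R_1$ for all positive multiples $n$ of $e$. For these $n$ we get $t^ny_\nu\in R_1R_2\subseteq A$.

Now let $m\ge2$. By (M), the sequence $t_m^{\nu!}y_\nu$ is detached from $t_{m-1}$, with witness $t_m^*Y$. By induction there is $e$ such that infinitely many of its terms lie in
\[
A'=\{x:(t_1^e)^+\cdots(t_{m-1}^e)^+x\subseteq A\}.
\]
This set is rational by \eqref{eq:res}. Apply the case $m=1$ to $A'$, and take a common multiple of the two values of $e$.
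\end{proof}

By (E2) we can fix elements $a\not\sim b$ of opposite signs. Let $t_1,t_2,t_3,\dots$ be the sequence $a,b,a,b,\dots$, and put
\[
w_{m,\nu}=t_1^{\nu!}\cdots t_m^{\nu!},\qquad
W_{m,e}=(t_1^e)^+\cdots(t_m^e)^+,\qquad
\Gamma_d=\gp{a^d,b^d}.
\]

\begin{lemma}\label{le:rise}
Let $m\ge2$, let $t_m$ be positive, let $(y_\nu)$ be rising, and let $A$ be rational. If $w_{m,\nu}y_\nu\in A$ for all $\nu$, then there is $e\geq1$ such that $W_{m,e}\,y_\nu\subseteq A$ for infinitely many $\nu$.
\end{lemma}

\begin{proof}
Let the $y_\nu$ lie in a rising set $Y$. By Lemmas~\ref{le:neg}(2) and~\ref{le:pos}(2), the sequence $t_m^{\nu!}y_\nu$ is detached from the negative element $t_{m-1}$, with witness $t_m^*Y$. By Lemma~\ref{le:peel}, for some $e$ infinitely many of its terms lie in the rational set $\{x:W_{m-1,e}\,x\subseteq A\}$. Apply Lemma~\ref{le:pos}(1) to this set, and take a common multiple of the two values of $e$.
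\end{proof}

\begin{proposition}\label{pr:main}
Let $P=vM_1\cdots M_r$, where $v\in G$ and the $M_i$ are rational submonoids. Let $g\in G$ and $m\ge r+2$. If $w_{m,\nu}\,g\in P$ for infinitely many $\nu$, then $\Gamma_d\,g\subseteq P$ for some $d\ge1$.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ the hypothesis cannot hold, by Lemma~\ref{le:last}. Let $r\ge1$, so that $m\ge3$. Write $P=AM$, where $A=vM_1\cdots M_{r-1}$ and $M=M_r$, and put $Y=gM^{-1}$. There is a sequence $y_\nu\in Y$ with $w_{m,\nu}y_\nu\in A$. It suffices to find $e\geq1$, $g'\in G$ and $m'\in\{m-1,m\}$ such that
\begin{equation}\label{eq:goal}
W_{m',e}\,g'\subseteq A\qquad\text{and}\qquad g'\in\Gamma_dY\ \text{ for all }d\geq1 .
\end{equation}
Indeed, induction then gives $\Gamma_d\,g'\subseteq A$ for some $d$. Writing $g'=\gamma g\mu^{-1}$ with $\gamma\in\Gamma_d$ and $\mu\in M$, we get $\Gamma_d\,g=\Gamma_d\,g'\mu\subseteq P$.

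\medskip
\emph{Case 1: $M$ contains both positive and negative elements.} For each $x\in M$ there are $k>0$ and $x'\in M$ with $x^kx'\in N$. This element has finite order, so $x^{-1}\in M$. Hence $M$ is a subgroup and $Y=gM$. Put $H=gMg^{-1}$.

If $H$ contains nonzero powers of both $a$ and $b$, then $\Gamma_d\le H$ for some $d$. For large $\nu$ we have $w_{m,\nu}\in\Gamma_d$, and so $\Gamma_d\,g=w_{m,\nu}\Gamma_d\,g\subseteq w_{m,\nu}\,gM\subseteq P$. The proposition holds in this case.

Otherwise, observe that if $H\cap\gp t=1$ for a vertical $t$, then every sequence $(x_\nu)$ in $Y$ is detached from $t$, with witness $Y$. Indeed, $z_\nu x_\nu\in Y$ gives $z_\nu\in H$. If $z_\nu$ is a long word ending in $t$, then Lemma~\ref{le:last} puts a nonzero power of $t$ in $H$.

If $H\cap\gp{t_m}=1$, apply Lemma~\ref{le:peel} to $(y_\nu)$. This gives \eqref{eq:goal} with $m'=m$ and $g'=y_\nu$ for a suitable $\nu$. If $H\cap\gp{t_m}\neq1$, then $H\cap\gp{t_{m-1}}=1$, and $t_m^{\nu!}y_\nu\in Y$ for large $\nu$. Applying Lemma~\ref{le:peel} to this sequence gives \eqref{eq:goal} with $m'=m-1$.

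\medskip
\emph{Case 2: $M$ does not contain elements of both signs.} Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $Y$ is rising. If $t_m$ is positive, Lemma~\ref{le:rise} gives \eqref{eq:goal} with $m'=m$ and $g'=y_\nu$. If $(y_\nu)$ is detached from $t_m$, so does Lemma~\ref{le:peel}.

Assume therefore that $t_m$ is negative and that $Y$ is not a witness for $(y_\nu)$ and $t_m$. By Lemma~\ref{le:neg}(2), on a subsequence there are $k_\nu\to+\infty$ such that $x_\nu=t_m^{k_\nu}y_\nu$ is rising. Put $s=t_m^{-1}$, and apply Lemma~\ref{le:pos}(1) to $s^{k_\nu}x_\nu\in Y$. On a further subsequence we get $(s^{e_0})^*y_\nu\subseteq Y$ for a fixed $e_0\geq1$, and we may assume $\nu\ge e_0$. Then
\[
y'_\nu=t_m^{\nu!}y_\nu\in t_m^{\nu!+e_0j}\,Y\qquad\text{for all }j\ge0 .
\]
Since $e_0$ divides $\nu!$, it follows that $y_\nu'\in\Gamma_dY$ for all $d$. We also have $w_{m-1,\nu}\,y'_\nu\in A$. So it remains to find $e$ and $\nu$ with $W_{m-1,e}\,y'_\nu\subseteq A$.

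If $(y'_\nu)$ has a rising subsequence, this follows from Lemma~\ref{le:rise}, because $t_{m-1}$ is positive and $m-1\ge2$. Suppose it has none. We claim that $(y'_\nu)$ is then detached from $t_{m-1}$, with witness $t_m^*Y$. Indeed, let $z_\nu y'_\nu\in t_m^*Y$ for a long word $z_\nu$ ending in $t_{m-1}$. By (M), on a subsequence we have $z'_\nu y_\nu\in Y$ for a long word $z'_\nu$ with last factor $t_m^{\nu!}$. By Lemma~\ref{le:neg}(2), this subsequence of $(y'_\nu)$ is rising, a contradiction. Lemma~\ref{le:peel} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ea}]
By (B) and Lemma~\ref{le:prod}, the set $G\setminus\{1\}$ is a finite union of products $vM_1\cdots M_r$. Choose $m$ with $m\ge r+2$ for all of them. By Lemma~\ref{le:last}, $w_{m,\nu}\ne1$ for large $\nu$. So one of these products, say $P$, contains $w_{m,\nu}$ for infinitely many $\nu$. Proposition~\ref{pr:main} with $g=1$ gives
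\[
1\in\Gamma_d\subseteq P\subseteq G\setminus\{1\}.
\]
This contradiction proves the theorem.
\end{proof}

\end{document}
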